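\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Construction}[Proposition]{Construction}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ori}{\mathfrak{o}}
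\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Virtual Classes over the Fargues--Fontaine Curve]{The Virtual Fundamental Class over the Fargues--Fontaine Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a virtual fundamental class for the moduli space of sections of any smooth quasi-projective scheme over the Fargues--Fontaine curve, with no hypothesis on the slopes of the tangent bundle. We show that these are the only classes which respect base change and composition and give Poincar\'e duality wherever the Jacobian criterion of Fargues and Scholze applies. On constant sections, the virtual class is $p$-adic integration. As applications, we extend integration over a $G$-variety to a morphism of sheaves on the stack of $G$-bundles, and prove that the locus of unobstructed sections is universally open over the base.
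\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sections of a smooth morphism $Z \to X$ over a projective curve form a moduli space whose deformations and obstructions at a point $\sigma$ are $H^0(X,\sigma^*T_{Z/X})$ and $H^1(X,\sigma^*T_{Z/X})$. Where the second group vanishes, the moduli space is smooth. Elsewhere it still carries a virtual fundamental class, by the work of Li--Tian and Behrend--Fantechi \cite{LT}, \cite{BF}. Aranha--Pstr\k{a}gowski and Khan carried this theory over to Artin stacks \cite{AP}, \cite{Kha}.

The same moduli problem is central to the geometrization of the local Langlands correspondence, where $X$ is the Fargues--Fontaine curve of a local field $E$. Sections now form a diamond. The Jacobian criterion of Fargues and Scholze says that it is cohomologically smooth, of dimension
\[
\deg \sigma^*T_{Z/X},
\]
at those $\sigma$ for which $\sigma^*T_{Z/X}$ has positive slopes \cite{FS}. Many natural spaces of sections violate this hypothesis. The simplest is the set of rational points of a variety over $E$. Others are the spaces over $\Bun_G$ which define period sheaves \cite{TL}.

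In this paper we construct the virtual fundamental class in this setting. The classical recipe does not apply, because it takes the normal cone of the moduli space, and a diamond has no nilpotents from which to build one. Nor can one simply deform $Z$ over $\A^1$ and pass to sections: the maps from $X$ to $\A^1$ form the totally disconnected set $E$, along which there is no specialization map.

To state our results, call an Artin stack over $E$ \emph{basic} if it is the quotient of a quasi-affine scheme of finite type by some $\GL_n$. Let $f\colon \cZ \to \cY$ be a smooth quasi-projective morphism of basic stacks, and let $S$ be a v-stack with a map $X_S \to \cY$. We call $S$ a \emph{base} if it satisfies a boundedness condition, which is automatic when $S$ is quasi-compact (Definition \ref{def:base}). We write $\cM_S(\cZ) \to S$ for the space of sections of the pullback of $\cZ$ to $X_S$. When $S$ is affinoid perfectoid, every smooth quasi-projective $X_S$-scheme is such a pullback.

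Let $\Lambda = \mathbb{Z}/\ell^n$, with $\ell$ different from the residue characteristic. A \emph{class} for a map $u\colon M \to S$ is an invertible complex $\ori$ on $M$ together with a morphism $u_!\ori \to \Lambda$. In other words, it is an element of relative Borel--Moore homology with twisted coefficients. The twist is needed already for smooth maps, and we consider the pair up to isomorphism. A class is \emph{invertible} if the adjoint $\ori \to u^!\Lambda$ is an isomorphism.

\begin{Theorem}[\ref{thm:main}]\label{intro:main}
There is exactly one way to attach a class $[f]^{\vir}_S$ for $\cM_S(\cZ) \to S$ to every smooth quasi-projective morphism $f\colon \cZ \to \cY$ of basic stacks and every base $S$, so that
\begin{enumerate}
\item the classes are compatible with base change in $S$ and in $\cY$,
\item $[f]^{\vir}_S$ is invertible on the locus where $T_f$ has positive slopes, and
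\item the class of a composite is the composite of the classes.
\end{enumerate}
At a section $\sigma$, the class $[f]^{\vir}_S$ has homological degree $2\deg \sigma^*T_f$.
\end{Theorem}

These axioms say nothing about measures. Nevertheless, they force the virtual class to be a familiar object in the first case which the Jacobian criterion misses.

\begin{Theorem}[\ref{thm:integration}]\label{intro:integration}
Let $Z$ be a smooth quasi-projective variety over $E$. On the locus $Z(E)$ of constant sections, the virtual fundamental class is the sheaf of smooth densities together with integration.
\end{Theorem}

Thus, $p$-adic integration and Poincar\'e duality are instances of a single construction. In particular, integration survives when the trivial $G$-bundle degenerates.

\begin{Theorem}[\ref{thm:periods}]
Let $G$ be a reductive group over $E$, let $Z$ be a smooth affine $G$-variety, and let $S \subseteq \Bun_G$ be any quasi-compact open substack containing the trivial bundle. Then the period sheaf of $Z$ on $S$, twisted by $\ori$, has a morphism to the constant sheaf whose stalk at the trivial bundle is integration over $Z(E)$. Integration along the fibres of a smooth equivariant map extends in the same way.
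\end{Theorem}

A section is \emph{unobstructed} if $H^1(X,\sigma^*T_f)=0$, that is, if all slopes are non-negative. As $Z(E)$ shows, the moduli space need not be cohomologically smooth there. The virtual class provides a substitute.

\begin{Theorem}[\ref{thm:unobstructed}]
The virtual fundamental class is non-zero on every neighbourhood of an unobstructed section, and the unobstructed locus is universally open over the base.
\end{Theorem}

The proof of Theorem \ref{intro:main} has two ingredients. The first is a choice of parameter. Deformation to the normal cone is defined over $[\A^1/\Gm]$, so its parameter may be a section $s$ of any line bundle. The sections of $\cO(1)$ form a perfectoid disc, along which one can specialize. For an embedding $Z \subseteq P$, we obtain a family whose fibre at $s \neq 0$ consists of the sections of $P$ which meet $Z$ at the zero of $s$. For suitable $P$ this fibre is smooth, while the fibre at $s=0$ is a contractible bundle over the space of sections of $Z$.

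The second ingredient is that a uniformizer of $E$ acts hyperbolically on this family. We deduce that \emph{any} equivariant class which is invertible away from $s=0$ has the same specialization. Independence of choices, functoriality and uniqueness all follow from this, with no need for a double deformation space.

Our results have definite limits. We treat smooth morphisms $f$, though over arbitrarily singular $\cY$, and we work in \'etale homology rather than in Chow groups. We do not compactify the spaces of sections, so we make no claim to numerical Gromov--Witten invariants.

\subsection{Notation and conventions}

We fix a non-archimedean local field $E$ with uniformizer $\pi$ and residue field $\mathbb{F}_q$ of characteristic $p$. We also fix an algebraically closed perfectoid field $C$ over $\mathbb{F}_q$, with pseudo-uniformizer $\varpi$. All v-stacks are small and live over $\Spa C$. For affinoid perfectoid $T$, we write $X_T$ for the schematic Fargues--Fontaine curve. A vector bundle is \emph{positive} if all its slopes at all geometric points are positive; the zero bundle is positive.

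We use the six operations of \cite{Sch} with coefficients in $\Lambda = \mathbb{Z}/\ell^n$, $\ell \neq p$. All functors are derived, and we trivialize Tate twists. For maps of v-stacks, \emph{smooth} means cohomologically smooth, and $\omega_u = u^!\Lambda$. Smooth morphisms of Artin stacks are taken to have pure relative dimension, which loses no generality.

\subsection{Relation to other works}

The Jacobian criterion \cite{FS} is our main input. Hamann extended it to quotient stacks, again under a positivity hypothesis \cite{Ham}. The proof in \cite{FS} uses deformation to the normal cone with a parameter in $E$, and we borrow this idea for Theorem \ref{thm:unobstructed}.

Specialization to the normal cone goes back to Verdier and Fulton--MacPherson \cite{Ful}. Its use to define fundamental classes in a six-functor formalism is due to D\'eglise--Jin--Khan and Khan \cite{DJK}, \cite{Kha}. The classical form of our composition law is Manolache's \cite{Man}. The deformation space over $[\A^1/\Gm]$ is studied in \cite{KR}, \cite{HKR}. From \cite{AP} we take the plan of reducing to closed embeddings through smooth maps of pairs and characterizing the outcome by axioms.

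Period sheaves were introduced by Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV}, and studied over the Fargues--Fontaine curve by Takaya and Lin \cite{TL}.

\section{Preliminaries}

This section records what we need about spaces of sections and sets up the calculus of classes.

\subsection{Spaces of sections}

A basic stack has affine diagonal, and every coherent sheaf on it is a quotient of a vector bundle \cite{Tot}, \cite{Gro}. Basic stacks are closed under fibre products, and a stack quasi-projective over a basic stack is basic. Examples include quasi-projective schemes, $[\A^1/\Gm]$, and $BG$ for a linear algebraic group $G$. We write $\cM(\cY)$ for the functor $T \mapsto \cY(X_T)$.

\begin{Definition}\label{def:base}
Let $\cY$ be basic. A v-stack $S$ over $\cM(\cY)$ is \emph{bounded} if every vector bundle on $\cY$ has bounded slopes on the geometric points of $S$. A \emph{base} for $\cY$ is a disjoint union of bounded v-stacks. For $\cZ \to \cY$ we put
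\[
\cM_S(\cZ) := \cM(\cZ) \times_{\cM(\cY)} S.
\]
\end{Definition}

A quasi-compact $S$ is bounded, by semicontinuity of Harder--Narasimhan polygons \cite[II.2.19]{FS}. Anything mapping to a base is a base.

\begin{Lemma}\label{lem:bases}
Let $S$ be a base for $\cY$.
\begin{enumerate}
\item If $\cZ \to \cY$ is smooth and quasi-projective, then $\cM_S(\cZ)$ is a base for $\cZ$.
\item If $S$ is compatibly a base for basic stacks $\cY'$ and $\cY''$ over $\cY$, then it is a base for $\cY' \times_{\cY} \cY''$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By duality, it suffices to bound slopes from below, and lower bounds pass to quotients. For (1), decompose $\cM_S(\cZ)$ according to the degree of a relatively ample line bundle. Every vector bundle on $\cZ$ is a quotient of a power of this line bundle tensored with a bundle from $\cY$. For (2), every vector bundle on the fibre product is a quotient of a finite sum of external tensor products.
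\end{proof}

A \emph{refinement} of $\cY$ is a morphism of basic stacks $\cY' \to \cY$, together with a lift which makes $S$ a base for $\cY'$. Pulling $\cZ$ back to a refinement does not change $\cM_S(\cZ)$. By Lemma \ref{lem:bases}, any two refinements have a common one.

Call a map of v-stacks \emph{good} if it is representable in locally spatial diamonds, compactifiable, and locally of finite $\mathrm{dim.trg}$. For good maps, $u_!$ and $u^!$ are defined, and $u_!$ satisfies base change and the projection formula \cite[\S\S 22--23]{Sch}.

\begin{Theorem}[Fargues--Scholze]\label{thm:jacobian}
Let $T$ be affinoid perfectoid and $Z \to X_T$ smooth and quasi-projective. The space of sections of $Z$ is good over $T$. The locus where $\sigma^*T_{Z/X_T}$ is positive is open, and it is smooth over $T$ of dimension $\deg \sigma^*T_{Z/X_T}$. Open and closed immersions of such schemes induce open and closed immersions of spaces of sections.
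\end{Theorem}

\begin{proof}
See \cite[IV.4.2]{FS} and its proof, and \cite[\S 1]{Ham} for the schematic formulation.
\end{proof}

The same statements then hold for $\cM_S(\cZ) \to S$. We call the open subset in the theorem the \emph{positive locus}.

\subsection{Classes}

\begin{Definition}
A \emph{class} for a good map $u\colon M \to S$ consists of an invertible object $\ori \in D_{\text{\'et}}(M,\Lambda)$, its \emph{orientation sheaf}, and a morphism $\alpha\colon u_!\ori \to \Lambda$, its \emph{trace}. We write $\alpha \simeq \alpha'$ if some isomorphism of orientation sheaves carries one trace to the other. A class is \emph{invertible} if the adjoint $\ori \to u^!\Lambda$ is an isomorphism.
\end{Definition}

Here an invertible object is one which is \'etale locally a shift of $\Lambda$. Any two invertible classes for $u$ are isomorphic. A smooth map has the invertible class $\tau_u\colon u_!\omega_u \to \Lambda$.

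Classes can be pulled back along any $S' \to S$. If $\alpha$ is a class for $u\colon M' \to M$ and $\beta$ is one for $v\colon M \to S$, their \emph{composite} $\alpha\cdot\beta$ is
\[
(vu)_!(\ori_\alpha \otimes u^*\ori_\beta) \simeq v_!(u_!\ori_\alpha \otimes \ori_\beta) \xrightarrow{\ \alpha\ } v_!\ori_\beta \xrightarrow{\ \beta\ } \Lambda .
\]
Composition is associative and commutes with base change, and $\tau_u\cdot\tau_v \simeq \tau_{vu}$. Restriction along an open immersion $u$ means composition with $\tau_u$. If $\beta$ is invertible, then $\alpha$ is invertible exactly when $\alpha\cdot\beta$ is.

Finally, if $\alpha$ and $\beta$ are classes for maps $u$ and $v$ with a common target, then
\begin{equation}\label{eq:commute}
(v^*\alpha)\cdot\beta \simeq (u^*\beta)\cdot\alpha,
\end{equation}
because the K\"unneth formula identifies both sides with $\alpha \otimes \beta$.

\subsection{Banach--Colmez spaces}

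The space of sections of a vector bundle $\cF$ is denoted by $\BC(\cF)$. If $\cF$ is positive, it behaves like an affine space.

\begin{Lemma}\label{lem:cancel}
Let $\cF$ be a positive bundle on $X_M$ and let $\nu\colon V \to M$ be a torsor under $\BC(\cF)$.
\begin{enumerate}
\item Let $M \to S$ be good. A class for $V \to S$ with orientation sheaf $\omega_\nu \otimes \nu^*\ori$ has the form $\tau_\nu\cdot\alpha$. If $\tau_\nu\cdot\alpha \simeq \tau_\nu\cdot\alpha'$, then $\alpha \simeq \alpha'$.
\item Suppose $V = \BC(\cF)$. Then $\omega_\nu$ is pulled back from $M$. If $M' \to M$ is good, then a class for $M' \times_M V \to V$ whose orientation sheaf is pulled back from $M'$ has the form $\nu^*\alpha$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $\nu$ is smooth, and $\nu^*$ is fully faithful \cite[V.2.1]{FS}. Hence $\nu_!\omega_\nu \to \Lambda$ is an isomorphism, and isomorphisms between pulled back sheaves descend. This gives (1). In (2), the first claim holds for any smooth group, by translation. The second follows from base change and full faithfulness.
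\end{proof}

Multiplication by $\pi$ contracts any Banach--Colmez space to its zero section, in the following sense.

\begin{Lemma}\label{lem:contract}
Let $T$ be affinoid perfectoid, $\cF$ a vector bundle on $X_T$, and $A$ affinoid perfectoid over $T$. Let $K \subseteq |\BC(\cF) \times_T A|$ be closed and disjoint from $0 \times A$. If $V \subseteq \BC(\cF)$ is quasi-compact and open, then $\pi^kV \times_T A$ is disjoint from $K$ for $k \gg 0$.
\end{Lemma}

\begin{proof}
Scalar multiplication gives a continuous map $\cO_E \times |V \times_T A| \to |\BC(\cF) \times_T A|$. It sends $\{0\} \times |V \times_T A|$ into the complement of $K$. Since $|V \times_T A|$ is quasi-compact, the tube lemma applies.
\end{proof}

In particular, the zero section has a quasi-compact open neighbourhood $V$ with $\pi V \subseteq V$. Indeed, if $V_0$ is any quasi-compact open neighbourhood, then $\bigcup_{k \geq 0}\pi^kV_0$ reduces to a finite union.

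Our parameter space will be
\[
B := \BC(\cO(1)), \qquad B^\circ := B \setminus \{0\},
\]
with tautological section $s$. By \cite[II.2.2--II.2.4]{FS}, $B$ is the perfectoid open unit disc, with a coordinate $t$ on which $\pi$ acts by $t \mapsto t^q$. A map $\Spa(R,R^+) \to B^\circ$ determines an untilt $R^\sharp$ over $E$, and the zero locus $V(s)$ is the Cartier divisor $\Spec R^\sharp$.

We write $\gamma$ for the automorphism $s \mapsto \pi^{-1}s$ of $B$, and $B/\gamma$ for the quotient stack by $\gamma^{\mathbb{Z}}$. Multiplication by $\pi^{-1}$ identifies $(\cO(1),s)$ with $(\cO(1),\gamma s)$. So this pair defines a map
\[
B/\gamma \longrightarrow \cM([\A^1/\Gm]),
\]
which makes $B/\gamma$ a base. \emph{Equivariant} will always refer to $\gamma$.

For $\cZ \to \cY$ smooth and quasi-projective of relative dimension $d$, let $\cZ^\sharp \to S \times B^\circ$ classify sections of $\cZ$ over the divisor $V(s)$. Since $V(s) = V(\gamma s)$, it carries an action of $\gamma$.

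\begin{Lemma}\label{lem:sharp}
The map $\cZ^\sharp \to S \times B^\circ$ is smooth. Its dualizing complex has a trivialization by $\Lambda[2d]$ on which $\gamma$ acts by a constant.
\end{Lemma}

\begin{proof}
Locally on the target, this map is a base change of the diamond of a smooth morphism of rigid varieties over $E$. It is therefore smooth \cite[24.4]{Sch}. The trace map trivializes the dualizing complex, compatibly with base change and with \'etale maps \cite{Hub}, \cite[6.1.1]{LRZ}. So the local trivializations glue.

The result is multiplied under $\gamma$ by a locally constant function. By the same compatibilities, this function is locally pulled back from the one for $(\A^d)^\sharp \to B^\circ$. That one is constant, since $(\A^d)^\sharp$ is connected.
\end{proof}

\section{The deformation space}

In this section we place a contractible bundle over $\cM_S(\cZ)$ in a family over $B$ whose other fibres are smooth. Throughout, $f\colon \cZ \to \cY$ is a smooth quasi-projective morphism of basic stacks and $S$ is a base.

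\begin{Definition}
An \emph{ambient space} for $f$ over $S$ is a closed immersion $\cZ \hookrightarrow \cP$, defined over a refinement of $\cY$, such that $\cP$ is smooth and quasi-projective over the refinement and $\sigma^*T_{\cP}(-1)$ is positive for every $\sigma \in \cM_S(\cZ)$. Here $T_{\cP}$ is the relative tangent bundle.
\end{Definition}

\begin{Lemma}\label{lem:ambient}
If $S$ is bounded, then an ambient space exists.
\end{Lemma}

\begin{proof}
Choose an immersion of $\cZ$ into the bundle of lines $\PP(\cE)$ of a vector bundle $\cE$ on $\cY$. Suppose that the slopes of $\cE$ lie in $[a,b]$, and take an integer $m > b-a+1$. Two sections of $\cO(m)$ without a common zero define a map $X_C \to \PP^1$, which makes $\cY \times \PP^1$ a refinement. Over it, the Segre map embeds $\PP(\cE)$ in $\PP(\cE^{\oplus 2})$.

A section of $\cZ$ gives a line subbundle $\cL \subseteq \cE$, of degree at most $b$. Along this section, the tangent bundle of $\PP(\cE^{\oplus 2})$ is a quotient of $\cL^{-1}(m) \otimes \cE^{\oplus 2}$. Its slopes are therefore at least $a-b+m>1$. Take for $\cP$ an open substack of $\PP(\cE^{\oplus 2})$ in which $\cZ$ is closed.
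\end{proof}

Our constructions are compatible with disjoint unions, so we may always choose an ambient space. We suppress refinements from the notation.

For a closed immersion $\cZ \hookrightarrow \cP$ of smooth quasi-projective $\cY$-stacks, with ideal $I$ and normal bundle $N$, consider the deformation to the normal cone
\[
D(\cZ/\cP) := \Big[\Spec_{\cP}\Big(\bigoplus_{k \in \mathbb{Z}} I^k s^{-k}\Big)\Big/\Gm\Big] \longrightarrow \cP \times [\A^1/\Gm],
\]
where $I^k=\cO_{\cP}$ for $k \leq 0$. We use $S \times B/\gamma$ as a base for $\cY \times [\A^1/\Gm]$, and accordingly write $\cO(1)$ for the tautological line bundle on $[\A^1/\Gm]$.

The fibre of $D(\cZ/\cP)$ over $s=0$ is $\Tot N(-1)$. If $s$ is a non-zero-divisor on a test scheme, then a map to $D(\cZ/\cP)$ is the same as a map to $\cP$ which sends $V(s)$ into $\cZ$.

\begin{Lemma}\label{lem:tangent}
Let $(\cZ \hookrightarrow \cP) \to (\cZ' \hookrightarrow \cP')$ be a morphism of such pairs which is smooth on both terms. Then $D(\cZ/\cP) \to D(\cZ'/\cP')$ is smooth and quasi-projective. Along a section over a geometric point of $S \times B$, its relative tangent bundle is
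\begin{enumerate}
\item a bundle lying between $T_{\cP/\cP'}(-1)$ and $T_{\cP/\cP'}$, if $s \neq 0$;
\item an extension of $T_{\cZ/\cZ'}$ by $(T_{\cP/\cP'}/T_{\cZ/\cZ'})(-1)$, if $s=0$.
\end{enumerate}
If $T_{\cP/\cP'}(-1)$ is positive, then this bundle is positive in case (1). It is also positive in case (2), provided $T_{\cZ/\cZ'}$ is.
\end{Lemma}

\begin{proof}
Both deformation spaces are quasi-projective over $\cY \times [\A^1/\Gm]$, so the map is quasi-projective. Locally, there is an \'etale map $\cP \to \cP' \times \A^a \times \A^b$ under which $\cZ$ is the preimage of $\cZ' \times \A^a \times 0$. If $z$ and $y$ are the coordinates on $\A^a$ and $\A^b$, then $z$ and $y/s$ are \'etale coordinates on $D(\cZ/\cP)$ over $D(\cZ'/\cP')$. This gives smoothness, which is also a case of \cite[7.1]{AP}, and the description (1).

Case (2) is the tangent sequence of a map of vector bundles. For the last assertions, positivity passes to quotients, to extensions, and to bundles containing a positive subsheaf of full rank.
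\end{proof}

Taking $\cZ'=\cP'=\cY$ describes $D(\cZ/\cP) \to \cY \times [\A^1/\Gm]$ itself.

\begin{Construction}\label{con:deformation}
Let $\cP$ be an ambient space. Let $M \subseteq \cM_S(\cP)$ be an open substack on which $T_{\cP}(-1)$ is positive. Unless we say otherwise, $M$ is the largest one, which contains $\cM_S(\cZ)$. The \emph{deformation space}
\[
\cD \longrightarrow S \times B
\]
is the preimage of $M$ in $\cM_{S \times B}(D(\cZ/\cP))$. It descends to $\cD/\gamma \to S \times B/\gamma$. We write $\cD^\circ$ for the part over $B^\circ$. The part over $0$ is
\[
\nu\colon \cD_0 = \BC(N(-1)) \longrightarrow \cM_S(\cZ) \cap M.
\]
The bundle $N(-1)$ is positive, being a quotient of $T_{\cP}(-1)$.
\end{Construction}

\begin{Definition}
A \emph{generic class} on $\cD$ is an invertible object $L$ on all of $\cD/\gamma$, together with an invertible class for $\cD^\circ/\gamma \to S \times B^\circ/\gamma$ whose orientation sheaf is the restriction of $L$.
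\end{Definition}

\begin{Proposition}\label{prop:generic}
The map $\cD^\circ \to S \times B^\circ$ is smooth. There is a generic class for which the pullback of $L$ to $\cD$ is the pullback of $\omega_{M/S}[-2c]$, where $c$ is the rank of $N$.
\end{Proposition}

\begin{proof}
Restriction to $V(s)$ defines an equivariant map $\mathrm{ev}\colon M \times B^\circ \to \cP^\sharp$, and
\[
\cD^\circ = (M \times B^\circ) \times_{\cP^\sharp} \cZ^\sharp .
\]
We claim that $\mathrm{ev}$ is smooth. A $T$-point of $\cP^\sharp$ is a section $x$ of $\cP$ over $V(s) \subseteq X_T$. The sections of $\cP$ which extend $x$ are the sections of the affine blow-up of $\cP_{X_T}$ at $x$. If $y$ are \'etale coordinates vanishing at $x$, this blow-up has \'etale coordinates $y/s$. It is thus smooth and quasi-projective over $X_T$, with tangent bundle $T_{\cP}(-1)$. The claim follows from Theorem \ref{thm:jacobian}, which also shows that $M \to S$ is smooth.

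It follows that $\cD^\circ$ is smooth over $S \times B^\circ$. Omitting pullbacks, we have equivariant isomorphisms of relative dualizing complexes
\[
\omega_{\cD^\circ} \simeq \omega_{\mathrm{ev}} \otimes \omega_{\cZ^\sharp} \simeq \omega_{M/S} \otimes \omega_{\cP^\sharp}^{-1} \otimes \omega_{\cZ^\sharp}.
\]
By Lemma \ref{lem:sharp}, the right side is $\omega_{M/S}[-2c]$ with the action of $\gamma$ rescaled by a constant. This equivariant object is defined on all of $\cD$, and we take it for $L$.
\end{proof}

\section{Specialization}

In this section we define the specialization of a generic class, and prove that it is the same for all generic classes on a given deformation space.

Let $i\colon S \to S \times B$ be the zero section and $j$ its open complement. The unit and the Kummer class of $t$ give an isomorphism
\[
\Lambda \oplus \Lambda[-1] \xrightarrow{\ \sim\ } i^*j_*\Lambda .
\]
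Indeed, $i$ is a section of a smooth map with dualizing complex $\Lambda[2]$, so $i^!\Lambda \simeq \Lambda[-2]$, compatibly with base change in $S$. It therefore suffices to check that the boundary of the Kummer class is a generator when $S = \Spa C$. This is the usual computation for a punctured disc. Let $\rho\colon i^*j_*\Lambda \to \Lambda$ be the projection to the first summand.

\begin{Construction}
Let $g\colon Y \to S \times B$ be good, with parts $g^\circ$ over $B^\circ$ and $g_0$ over $0$. Let $L$ be invertible on $Y$, and let $\theta$ be a class for $g^\circ$ whose orientation sheaf is the restriction of $L$. By adjunction, $\theta$ is a map $g_!L \to j_*\Lambda$. Its \emph{specialization} is the class for $g_0$ given by
\[
\spe(\theta)\colon\ g_{0!}(L|_{Y_0}) \simeq i^*g_!L \longrightarrow i^*j_*\Lambda \xrightarrow{\ \rho\ } \Lambda .
\]
\end{Construction}

\begin{Lemma}\label{lem:sp}
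Specialization has the following properties.
\begin{enumerate}
\item It commutes with base change in $S$.
\item If $\theta$ is a class for $g$ itself, with restrictions $\theta^\circ$ and $\theta_0$, then $\spe(\theta^\circ) = \theta_0$.
\item If $\eta$ is a class for a good map $h\colon Y' \to Y$, then $\spe(\eta^\circ\cdot\theta) = \eta_0\cdot\spe(\theta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The unit and the Kummer class are compatible with base change, which gives (1). In (2), the map $g_!L \to j_*\Lambda$ factors through the unit, and $\rho$ is a retraction of the unit. In (3), both sides are obtained by applying $i^*$ and then $\rho$ to the composite $g_!(h_!\ori_\eta \otimes L) \to g_!L \to j_*\Lambda$.
\end{proof}

A priori, $\spe(\theta)$ depends on how the orientation sheaf is extended across $Y_0$. The deformation space is singular, so an isomorphism of local systems on $\cD^\circ$ need not extend to $\cD$. Equivariance removes this difficulty.

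\begin{Proposition}\label{prop:rigidity}
Let $\cD$ be as in Construction \ref{con:deformation}, for any choice of $M$, and let $J \to \cD$ be an equivariant $\Lambda^\times$-torsor. Every equivariant section $u$ of $J$ over $\cD^\circ$ extends uniquely to an equivariant section over $\cD$.
\end{Proposition}

\begin{proof}
Since the assertion includes uniqueness, it is v-local on $M$. We therefore pull everything back along a map $T \to M$ from a strictly totally disconnected space, keeping the same notation. Let $T_Z \subseteq T$ be the preimage of $\cM_S(\cZ)$. It is closed and generalizing. Hence it is a union of connected components of $T$ and is itself strictly totally disconnected.

Choose a vector bundle $\cE$ on $\cP$ with a section $e$ whose zero locus is $\cZ$. Then $n = e/s$ is a closed embedding of $D(\cZ/\cP)$ in $\Tot \cE(-1)$. If $\cF$ denotes the pullback of $\cE(-1)$ to $X_T$, we obtain a closed immersion
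\[
\cD \hookrightarrow \BC(\cF) \times_T B_T, \qquad \gamma(n,s) = (\pi n, \pi^{-1}s).
\]
The part of $\cD$ where $n=0$ is $T_Z \times B$. Let $O \simeq T_Z$ be the part where $n=s=0$.

\emph{Uniqueness.} Two equivariant extensions agree on an open and closed, $\gamma$-stable subset. This subset contains $T_Z \times B^\circ$, and hence also $O$. It then contains $\cD_0$, because $\gamma$ contracts $\cD_0$ to $O$ by Lemma \ref{lem:contract}.

\emph{A section near $O$.} By a \emph{box} we mean an open subset $Q = \cD \cap (V \times_T W)$, where $V$ is a quasi-compact open neighbourhood of zero with $\pi V \subseteq V$, and $W$ is a disc $\{|t| \leq |\varpi|^{q^k}\}$. By Lemma \ref{lem:contract} for $\cF \oplus \cO(1)$, every neighbourhood of $O$ in $\cD$ contains a box.

The torsor $J$ is trivial on $O$. Since $O$ is the limit of its quasi-compact open neighbourhoods, $J$ has a section $v$ on some box $Q$ \cite[11.23]{Sch}. Punctured discs are connected, so the locally constant function $u/v$ on $T_Z \times (W \setminus 0)$ comes from $T_Z$. Extend it to a locally constant function on $T$ and multiply $v$ by it. We may then assume that
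\[
u = v \quad\text{on } T_Z \times (W \setminus 0).
\]

\emph{Making $v$ equivariant.} Since $u$ is equivariant, $v$ and $\gamma v\gamma^{-1}$ agree on $T_Z$ times a punctured disc. They therefore agree on $O$, and so on a neighbourhood of $O$. After shrinking $Q$, we have $v(\gamma x) = \gamma v(x)$ whenever $x$ and $\gamma x$ lie in $Q$.

For any $x$, the set of $k$ with $\gamma^kx \in Q$ is an interval, because $\pi V \subseteq V$ and $\pi W \subseteq W$. The translates of $v$ therefore glue to an equivariant section on $U = \bigcup_k \gamma^kQ$. This open set contains $\cD_0$ and $T_Z \times B$. By equivariance, $u=v$ on $T_Z \times B^\circ$.

\emph{Gluing.} Let $K \subseteq \cD^\circ$ be the set of points at which $v$ is undefined or differs from $u$. It is $\gamma$-stable, closed in $\BC(\cF) \times_T B^\circ_T$, and disjoint from $\{n=0\}$. Let $A$ be the annulus $|\varpi|^q \leq |t| \leq |\varpi|$ over $T$, and let $V' \subseteq \BC(\cF)$ be any quasi-compact open.

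By Lemma \ref{lem:contract}, there is a $k_0$ such that $K$ misses $\pi^kV' \times_T A$ for all $k \geq k_0$. Applying $\gamma^{-k}$, we see that $K$ misses $V' \times_T \pi^kA$ for all $k \geq k_0$. These annuli cover a punctured disc. So $\cD_0$ has an open neighbourhood disjoint from $K$, and $v$ on this neighbourhood glues with $u$. The resulting section is equivariant, since it is so on $\cD^\circ$ and on $\cD_0$.
\end{proof}

We specialize a generic class by first pulling it back to $\cD$.

\begin{Corollary}\label{cor:recognition}
Any two generic classes on $\cD$ are related by an isomorphism of their orientation sheaves over all of $\cD$. In particular, their specializations are isomorphic.
\end{Corollary}

\begin{proof}
Let $L$ and $L'$ be the orientation sheaves. Both classes are invertible on $\cD^\circ$, so an equivariant isomorphism $u\colon L|_{\cD^\circ} \to L'|_{\cD^\circ}$ carries one to the other.

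The difference between the degrees of $L$ and $L'$ is a locally constant, $\gamma$-invariant function which vanishes on $\cD^\circ$. It vanishes everywhere, by the uniqueness argument above. Hence $\mathrm{Isom}(L,L')$ is an equivariant $\Lambda^\times$-torsor, and $u$ extends by Proposition \ref{prop:rigidity}.
\end{proof}

\section{The virtual fundamental class}

This section is devoted to the following result.

\begin{Theorem}\label{thm:main}
Up to isomorphism, there is a unique assignment of a class $[f]^{\vir}_S$ for $\cM_S(\cZ) \to S$ to each smooth quasi-projective morphism $f\colon \cZ \to \cY$ of basic stacks and each base $S$ for $\cY$, with the following properties.
\begin{enumerate}
\item Let $\cY' \to \cY$ be a morphism of basic stacks, $f'$ the pullback of $f$, and $S' \to S$ a compatible map of bases. Then $[f']^{\vir}_{S'}$ is the pullback of $[f]^{\vir}_S$.
\item The restriction of $[f]^{\vir}_S$ to the positive locus is invertible.
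\item For smooth quasi-projective morphisms $f\colon \cZ \to \cW$ and $g\colon \cW \to \cY$, we have
\[
[gf]^{\vir}_S \simeq [f]^{\vir}_{\cM_S(\cW)}\cdot[g]^{\vir}_S .
\]
\end{enumerate}
Near a section $\sigma$, the orientation sheaf of $[f]^{\vir}_S$ is locally isomorphic to $\Lambda[2\deg\sigma^*T_f]$.
\end{Theorem}

We first define the classes and verify the properties, and prove uniqueness at the end. We omit the base from the notation when it is clear.

\begin{Definition}\label{def:virtual}
Choose an ambient space, and a generic class $\theta$ on its deformation space. The \emph{virtual fundamental class} is determined by
\begin{equation}\label{eq:virtual}
\tau_\nu\cdot[f]^{\vir} \simeq \spe(\theta).
\end{equation}
\end{Definition}

By Proposition \ref{prop:generic}, there is a generic class whose orientation sheaf on $\cD_0$ is pulled back from $\cM_S(\cZ)$. So \eqref{eq:virtual} has a unique solution, by Lemma \ref{lem:cancel}. By Corollary \ref{cor:recognition}, it then holds for \emph{every} generic class. By Lemma \ref{lem:sp}(3), using a smaller $M$ restricts $[f]^{\vir}$ to $\cM_S(\cZ) \cap M$.

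\begin{Proposition}\label{prop:independence}
The class $[f]^{\vir}$ does not depend on the ambient space, and it satisfies property (1).
\end{Proposition}

\begin{proof}
Let $\cP$ and $\cP'$ be ambient spaces, defined over a common refinement. Then $\cP'' = \cP \times_{\cY} \cP'$ is an ambient space too, and it suffices to compare it with $\cP$. By Lemma \ref{lem:tangent} and Theorem \ref{thm:jacobian}, the equivariant map $h\colon \cD'' \to \cD$ is smooth.

If $\theta$ is a generic class on $\cD$, then $\tau_h^\circ\cdot\theta$ is a generic class on $\cD''$. By Lemma \ref{lem:sp}(3),
\[
\spe(\tau_h^\circ\cdot\theta) \simeq \tau_{h_0}\cdot\tau_\nu\cdot[f]^{\vir} \simeq \tau_{\nu''}\cdot[f]^{\vir},
\]
where $[f]^{\vir}$ is computed from $\cP$. So $\cP''$ gives the same class.

Ambient spaces and generic classes pull back. Property (1) therefore follows from Lemma \ref{lem:sp}(1).
\end{proof}

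\begin{Proposition}\label{prop:normalization}
The class $[f]^{\vir}$ satisfies property (2).
\end{Proposition}

\begin{proof}
Remove from $M$ the closed set of sections of $\cZ$ along which $T_f$ is not positive. By Lemma \ref{lem:tangent} and Theorem \ref{thm:jacobian}, the whole of $\cD$ is now smooth over $S \times B$. Its class $\tau$ is equivariant, so it gives a generic class. By Lemma \ref{lem:sp}(2), the specialization is the class $\tau$ of $\cD_0 \to S$. Cancelling $\tau_\nu$ in \eqref{eq:virtual} gives the claim.
\end{proof}

We can now apply the construction to the deformation space itself.

\begin{Lemma}\label{lem:normal}
Let $\{-\}$ be any assignment of classes which satisfies (1) and (2). Let $N$ be the normal bundle of $\cZ$ in an ambient space, and let $f_N$ denote the morphism $\Tot N(-1) \to \cY \times B\Gm$. Then
\[
\{f_N\}_S \simeq \tau_\nu\cdot[f]^{\vir}_S .
\]
\end{Lemma}

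\begin{proof}
Apply $\{-\}$ to $D(\cZ/\cP) \to \cY \times [\A^1/\Gm]$ over the base $S \times B/\gamma$, and restrict the result to $\cD/\gamma$. By (2) and Lemma \ref{lem:tangent}, this class is invertible on $\cD^\circ/\gamma$, so it gives a generic class. Its specialization is $\{f_N\}_S$, by Lemma \ref{lem:sp}(2) and property (1). Now use \eqref{eq:virtual}.
\end{proof}

\begin{Proposition}\label{prop:composition}
The classes $[f]^{\vir}$ satisfy property (3).
\end{Proposition}

\begin{proof}
Choose ambient spaces $\cQ$ for $g$ and $\cP_0$ for $gf$. Then $\cP = \cP_0 \times_{\cY} \cQ$ is an ambient space for $gf$. Also, $\cP_0 \times_{\cY} \cW$ is an ambient space for $f$ over $\cM_S(\cW)$. The corresponding normal bundles form an exact sequence
\[
0 \to N_f \to N_{gf} \to f^*N_g \to 0 .
\]
Write $\cD_{\cZ}$ and $\cD_{\cW}$ for the deformation spaces of $\cZ \subseteq \cP$ and $\cW \subseteq \cQ$. Let $\nu$ and $\mu$ be the projections of their special fibres to $\cM_S(\cZ)$ and $\cM_S(\cW)$.

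By Lemma \ref{lem:tangent}, $D(\cZ/\cP) \to D(\cW/\cQ)$ is smooth and quasi-projective. By Lemma \ref{lem:bases}, $\cD_{\cW}/\gamma$ is a base for its target. Its virtual class restricts to a class $\eta$ for $\cD_{\cZ}/\gamma \to \cD_{\cW}/\gamma$. By Lemma \ref{lem:tangent} and Proposition \ref{prop:normalization}, $\eta^\circ$ is invertible.

Thus, if $\theta$ is a generic class on $\cD_{\cW}$, then $\eta^\circ\cdot\theta$ is a generic class on $\cD_{\cZ}$. Specializing gives
\begin{equation}\label{eq:composition}
\tau_\nu\cdot[gf]^{\vir} \simeq \eta_0\cdot\tau_\mu\cdot[g]^{\vir}.
\end{equation}
The orientation sheaves of $\tau_\nu$ and $\tau_\mu$ are pulled back from $\cM_S(\cZ)$ and $\cM_S(\cW)$. So \eqref{eq:composition} shows that the orientation sheaf of $\eta_0$ is pulled back from $\cM_S(\cZ)$.

It remains to identify $\eta_0$. It is a class for the composite
\[
\BC(N_{gf}(-1)) \xrightarrow{\ a\ } \cM_S(\cZ) \times_{\cM_S(\cW)} \BC(N_g(-1)) \longrightarrow \BC(N_g(-1)).
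\]
The map $a$ is a torsor under $\BC(N_f(-1))$, since $H^1$ of a positive bundle vanishes v-locally \cite[II.3.4]{FS}. We have $\nu = \mu'a$, where $\mu'$ is the base change of $\mu$. Hence $\omega_a$ is also pulled back from $\cM_S(\cZ)$. The two parts of Lemma \ref{lem:cancel} now give
\[
\eta_0 \simeq \tau_a\cdot\mu^*\alpha
\]
for some class $\alpha$ for $\cM_S(\cZ) \to \cM_S(\cW)$.

Pull this back to the zero section of $\BC(N_g(-1))$. By property (1), the left side becomes the virtual class of $\Tot N_f(-1)$ over $\cM_S(\cW)$. By Lemma \ref{lem:normal}, that class is $\tau\cdot[f]^{\vir}$, where $\tau$ belongs to $\BC(N_f(-1)) \to \cM_S(\cZ)$. The right side becomes $\tau\cdot\alpha$. Hence $\alpha \simeq [f]^{\vir}$.

Finally, by \eqref{eq:commute},
\[
\eta_0\cdot\tau_\mu \simeq \tau_a\cdot\mu^*[f]^{\vir}\cdot\tau_\mu \simeq \tau_a\cdot\tau_{\mu'}\cdot[f]^{\vir} \simeq \tau_\nu\cdot[f]^{\vir}.
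\]
Substitute this into \eqref{eq:composition} and cancel $\tau_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence is given by Propositions \ref{prop:independence}, \ref{prop:normalization} and \ref{prop:composition}.

Let $\{-\}$ be another assignment with the three properties. The morphism $f_N$ is the composite of a positive vector bundle and a pullback of $f$. The three properties therefore give $\{f_N\} \simeq \tau_\nu\cdot\{f\}$. Lemma \ref{lem:normal} gives $\{f_N\} \simeq \tau_\nu\cdot[f]^{\vir}$. So $\{f\} \simeq [f]^{\vir}$, by Lemma \ref{lem:cancel}.

For the degree, the pullback of the orientation sheaf to $\cD_0$ is $\omega_{M/S}[-2c] \otimes \omega_\nu^{-1}$. By Theorem \ref{thm:jacobian}, it is locally $\Lambda[2e]$, where
\[
e = \deg T_{\cP} - c - (\deg N - c) = \deg T_f . \qedhere
\]
\end{proof}

\section{Integration and unobstructed sections}

In this section we compute the virtual class in several situations. We use only the three properties of Theorem \ref{thm:main}.

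Let $Z$ be a smooth quasi-projective variety of dimension $d$ over $E$, and take $\cY = \Spec E$ and $S = \Spa C$. A line bundle of degree zero is pro-\'etale locally trivial, and $\BC(\cO) = \underline{E}$. So the sections of degree zero for a projective embedding are exactly the constant ones. They form an open and closed subspace $\underline{Z(E)} \subseteq \cM_S(Z)$.

The dualizing complex of $\underline{Z(E)}$ is the sheaf of $\Lambda$-valued distributions. It contains the rank one local system $\Dens_Z$ of \emph{smooth densities}, locally generated by the measure $|\xi|$ of a non-vanishing algebraic $d$-form $\xi$. This makes sense because the volumes of compact open sets lie in $\mathbb{Z}[1/p]$.

\begin{Theorem}\label{thm:integration}
The restriction of $[Z \to \Spec E]^{\vir}$ to $\underline{Z(E)}$ is isomorphic to the class with orientation sheaf $\Dens_Z$ and trace
\[
\int_{Z(E)}\colon \Gamma_c(Z(E),\Dens_Z) \longrightarrow \Lambda .
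\]
\end{Theorem}

\begin{proof}
We must show that the map from the orientation sheaf to the sheaf of distributions is an isomorphism onto $\Dens_Z$. This is a local statement. \'Etale morphisms have invertible virtual classes by (2), and they induce local homeomorphisms on $E$-points which preserve $\Dens$. By (3), we may therefore assume that $Z = \A^d$.

On $\PP^1$, the Euler sequence gives an exact sequence
\[
0 \to \cO^{d} \to \cO(1)^{2d} \to \cO(2)^{d} \to 0 .
\]
Make $S$ a base for $\PP^1$ through a map $X_C \to \PP^1$ of degree one. The surjection above induces an $\underline{E^d}$-torsor
\[
u\colon Y = \BC(\cO(1)^{2d}) \longrightarrow Y' = \BC(\cO(2)^{d})
\]
between spaces which are smooth over $S$. By (2) and (3), its virtual class is invertible. By (1), the fibre of this class over $0$ is the virtual class of $\A^d$. It therefore suffices to show that the class for $u$ given by Haar measure is invertible.

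Put $K = \cO_E^d$, and factor $u$ as $v\colon Y \to Y/\underline{K}$ followed by an \'etale map. The Haar class for $v$ is the averaging map $v_!\Lambda = v_*\Lambda \to \Lambda$, which is split surjective. Its adjoint $h\colon \Lambda \to v^!\Lambda$ is a $K$-equivariant map of invertible objects, since $Y$ and $Y/\underline{K}$ are smooth.

The locus where $h$ fails to be an isomorphism is $K$-stable, and on it $h$ is locally zero modulo $\ell$. If this locus were non-empty, it would contain a geometric fibre of $v$, which is a profinite set. Averaging over that fibre would then vanish modulo $\ell$, which is false. So $h$ is an isomorphism.
\end{proof}

Next let $G$ be a reductive group over $E$, so that $\cM(BG) = \Bun_G$. Let $S \subseteq \Bun_G$ be a quasi-compact open substack containing the trivial bundle. For a smooth affine $G$-variety $Z$, let $\ori_Z$ be the orientation sheaf of the virtual class of $[Z/G] \to BG$. The twisted \emph{period sheaf} is
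\[
\mathrm{Per}_Z := \big(\cM_S([Z/G]) \to S\big)_!\,\ori_Z .
\]

\begin{Theorem}\label{thm:periods}
The stalk of $\mathrm{Per}_Z$ at the trivial bundle is the $G(E)$-representation $\Gamma_c(Z(E),\Dens_Z)$, and integration extends to a morphism $\mathrm{Per}_Z \to \Lambda$ on $S$. If $\varphi\colon Z \to Z'$ is a smooth equivariant map of such varieties, then integration along the fibres of $\varphi$ extends to a morphism $\mathrm{Per}_Z \to \mathrm{Per}_{Z'}$ over $\Lambda$.
\end{Theorem}

\begin{proof}
Since $Z$ is affine, every section over the trivial bundle is constant. The first assertion thus follows from (1) and Theorem \ref{thm:integration}. The identification of $\ori_Z$ with $\Dens_Z$ is $G(E)$-equivariant, because it takes place inside the sheaf of distributions.

By (3), the virtual class of $[Z/G] \to [Z'/G]$ gives a morphism $\varphi_!\ori_Z \to \ori_{Z'}$ which is compatible with the two traces. Over the trivial bundle, this is a map of sheaves on $Z'(E)$ which preserves the integral over every compact open subset. It is therefore the pushforward of measures.
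\end{proof}

Our last result spreads the non-vanishing of Haar measure from the tangent bundle of a section to the moduli space. The unobstructed locus is open in $\cM_S(\cZ)$, by \cite[II.2.19]{FS}.

\begin{Theorem}\label{thm:unobstructed}
Let $S$ be affinoid perfectoid, and let $U \subseteq \cM_S(\cZ)$ be an open neighbourhood of an unobstructed section $\sigma$, with projection $u\colon U \to S$. Then the map
\[
\mathcal{H}^0(u_!\ori) \longrightarrow \Lambda
\]
given by the virtual class is surjective on a neighbourhood of $u(\sigma)$. Consequently, over any base, the unobstructed locus is universally open.
\end{Theorem}

\begin{proof}
Surjectivity onto $\Lambda$ at a stalk spreads to a neighbourhood. So we may base change to a geometric point $S = \Spa(C',C'^+)$ over which $\sigma$ is defined, and consider the stalk at the closed point. Replacing $\cY$ by its refinement $\cZ$, we may assume that $\sigma$ comes from a section $\cY \to \cZ$.

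Take the deformation to the normal cone of this section over $\cY \times \A^1$. Since $\cM(\A^1) = \underline{E}$, we can use $S \times \underline{\cO_E}$ as a base. The resulting space of sections $M'$ maps to $\cM_S(\cZ)$. Its fibre over any $a \neq 0$ in $\cO_E$ maps isomorphically. Its fibre over $0$ is $\BC(\sigma^*T_f)$, which maps to $\sigma$. Let $U' \subseteq M'$ be the preimage of $U$, and restrict the virtual class of $M'$ to $U'$.

By (1), the fibre of this class over $0$ is the virtual class of the vector bundle $\sigma^*T_f$. By the classification of vector bundles \cite[II.2.14]{FS}, we have $\sigma^*T_f \simeq \cO^r \oplus \cF$ with $\cF$ positive. By (3) and Theorem \ref{thm:integration}, the trace at $0$ is the tensor product of integration over $E^r$ with the isomorphism $R\Gamma_c(\BC(\cF),\omega) \to \Lambda$. It is therefore surjective in degree zero.

It follows that the trace is surjective at all sufficiently small $a \neq 0$. By (1), the fibre at such an $a$ is the virtual class on $U$. This proves the first assertion.

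The stalk of $u_!\ori$ vanishes at every point outside $u(U)$. Hence $u(U)$ is a neighbourhood of $u(\sigma)$. This holds after every affinoid perfectoid base change, which gives universal openness.
\end{proof}

We end with two examples in which obstructions are present.

\begin{Example}[Zero loci]
Let $\cP \to \cY$ be smooth and quasi-projective, and let $\cF$ be a vector bundle on $\cY$ which is positive over $S$. Let $a\colon \cP \to \Tot\cF$ be a smooth $\cY$-morphism with zero locus $\cZ$. Suppose that $\cM_S(\cZ)$ lies in the positive locus $M$ of $\cP$.

Both $M$ and $\BC(\cF)$ are smooth over $S$, although the map $M \to \BC(\cF)$ need not be. By (2) and (3), the class $[a]^{\vir}$ is invertible on $M$. By (1), the virtual class of $\cZ$ is its pullback along the zero section. This is the localized Euler class
\[
[\cZ \to \cY]^{\vir} \simeq 0^!\,[M],
\]
just as in the basic example of Behrend and Fantechi \cite[\S 6]{BF}.
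\end{Example}

\begin{Example}[Vector bundles]
Let $\cF$ be any vector bundle on $X_S$, with $S$ affinoid perfectoid. For $m \gg 0$, global generation of $\cF^\vee(m)$ gives an exact sequence of bundles
\[
0 \to \cF \to \cO(m)^r \to \cF' \to 0
\]
whose last two terms are positive. The previous example computes the virtual class of $\BC(\cF)$ from this sequence, and Theorem \ref{thm:main} shows that the answer does not depend on the sequence. If all slopes of $\cF$ are negative, then $\BC(\cF) = S$. In this case the virtual class is an Euler class on $S$, of cohomological degree $-2\deg\cF$, with coefficients in a local system of rank one.
\end{Example}

\end{document}
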